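\documentclass[prl,amsmath,aps,twocolumn]{revtex4}
\usepackage{amsfonts}
\begin{document}
\title{Genuinely entangled pure states are genuinely nonlocal\\ with a bounded number of measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every genuinely multipartite entangled pure state is now known to be incompatible with hybrid local/nonlocal models that forbid signaling. The known proof needs a number of measurement settings that depends on the state, and it was left open whether this number can be bounded in terms of the number of parties and their dimensions alone. We show that it can. For $n\ge3$ qubits we give explicit Hardy-type inequalities in which two observers have $4n-5$ settings and all the others have two, and we prove that every genuinely entangled pure state violates one of them. For local dimensions $d_1,\dots,d_n$, at most $25d_1\cdots d_n$ projective measurements per observer suffice on a single copy. One finite Bell scenario therefore detects all genuinely entangled pure states of a given system.
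\end{abstract}

\maketitle

Entanglement is necessary for the violation of a Bell inequality \cite{bell}, but for mixed states it is not sufficient \cite{werner}. For pure states it is, as Gisin showed for two parties \cite{gisin} and as was later established for any number of them \cite{pr,yu}. These theorems also fix the size of the experiment: two settings per observer are enough, however weak the entanglement.

With three or more observers a violation may be due to just two of them. To exclude this possibility one considers, after Svetlichny \cite{svet}, hybrid models
\begin{equation}\label{bl}
P=\sum_\lambda \varrho_\lambda\,P^\lambda_{S}\,P^\lambda_{T},
\end{equation}
in which the hidden variable $\lambda$ selects a cut of $I=\{1,\dots,n\}$ into two nonempty groups $S$ and $T$, and the groups respond independently. Following \cite{def}, we require $P^\lambda_S$ and $P^\lambda_T$ to be non-signaling. Correlations that admit no such model are genuinely multipartite nonlocal. A pure state that factorizes across no cut is genuinely multipartite entangled (GME).

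Whether all GME pure states are genuinely nonlocal was first studied with tests of Hardy's type \cite{hardy}. Chen {\it et al.} \cite{chenq} settled the symmetric states of qubits, Yu and Oh \cite{yuoh} treated three parties, and further families were found in \cite{curchod}. For general states, $n-1$ copies were shown to suffice in \cite{cpv}. Very recently Li, Scholin, and Zhang \cite{lsz} proved that a single copy suffices for all $n$ and all finite dimensions. They add settings until certain error probabilities fall below the probability of one chosen event, so the number of settings depends on the state. Compactness gives no uniform bound, because GME states come arbitrarily close to factorized ones. They ask whether a bound depending only on $n$ and the local dimensions exists.

In this Letter we answer their question affirmatively, with a proof that does not rely on their theorem. We first present a test for qubits whose size is linear in $n$, show that all models of the form Eq.~(\ref{bl}) obey it, and illustrate it on the $W$ states. We then prove that every GME state of $n\ge3$ qubits violates it. Higher dimensions are reduced to qubits by a Kochen--Specker argument that has no error terms.

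Let $n\ge3$ and $R=\{3,\dots,n\}$. We write $a$ and $\bar a$ for the two outcomes of a setting $a$, and $a_R$ for the event that each $l\in R$ obtains $a_l$. Each $l\in R$ has two settings, $a_l$ and $b_l$. Observers 1 and 2 have the settings $a_1$ and $a_2$, together with several short ladders in the sense of \cite{ladder}. A {\it ladder} consists of two settings $x,x'$ for observer 1 and two settings $y,y'$ for observer 2. Its {\it end} is the event $e=x'y'$, and its {\it loss} is
\begin{eqnarray}\label{loss}
L&=&P(\bar x\,a_2a_R)+P(x\,\bar y\,a_R)\nonumber\\
&&+P(\bar x'y\,a_R)+P(x'\bar y'a_R).
\end{eqnarray}
In a mirrored ladder the two observers exchange roles. We take one ladder labeled $0$ and, for each $l\in R$, two ladders labeled $l\pm$, which may both be mirrored. Observers 1 and 2 then have $4n-5$ settings each. The test is
\begin{eqnarray}\label{test}
P(a_I)&\le&L_0+P(x_0'a_2a_R)+\sum_{l\in R}\big(L_{l+}+L_{l-}\big)\nonumber\\
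&&+\sum_{l\in R}\big[P(e_{l+}\bar b_la_{R\setminus l})+P(e_{l-}b_la_{R\setminus l})\big].\quad
\end{eqnarray}

To see that every model of the form Eq.~(\ref{bl}) obeys this inequality, it is enough to consider one product $P_SP_T$. Suppose first that the cut separates 1 from 2. Conditioned on $a_R$, these two observers are independent, so we may assign definite outcomes to all their settings. If $a_2$ occurs and none of the events in $L_0$ does, then $x_0$, $y_0$, and $x'_0$ occur in turn. Hence $P(a_I)\le L_0+P(x'_0a_2a_R)$.

Suppose next that $1,2\in S$, and pick $l\in T$. Put $s=P_S(a_S)$ and $t=P_T(a_T)$. Let $s_\pm$ be $s$ with $a_1a_2$ replaced by $e_{l\pm}$, and let $t_+$ and $t_-$ be $t$ with $a_l$ replaced by $b_l$ and $\bar b_l$. Non-signaling in $S$, used once for each term of Eq.~(\ref{loss}), gives $(s-s_\pm)t\le L_{l\pm}$. Non-signaling in $T$ gives $t_++t_-\ge t$. Taking a minimum as in \cite{yuoh}, we find
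\begin{equation}
s_+t_-+s_-t_+\ge t\min\{s_+,s_-\}\ge st-L_{l+}-L_{l-}.
\end{equation}
In both cases the unused terms of Eq.~(\ref{test}) are nonnegative, so the inequality follows.

Now consider a pure state of $n$ qubits. We represent an outcome by the unit vector of coefficients of its bra, so that the amplitude $\psi(a_1,\dots,a_n)$ is a multilinear form. For fixed $a_R$, define a $2\times2$ matrix $M$ by $\psi(x,y,a_R)=x^TMy$. Let $N_l$ be the same matrix with $a_l$ replaced by $\bar a_l$. Assume that $M$ is invertible. In its Schmidt bases $M\propto{\rm diag}(1,\sigma)$ with $0<\sigma\le1$, and we choose the less likely pair of outcomes, $a_1=a_2=(0,1)$.

A ladder can then end at {\it any} $x'=(\xi_0,\xi_1)$, with $y'\propto(M^Tx')^*$, at a loss
\begin{equation}\label{cheap}
L\le5\sigma P(a_I).
\end{equation}
To show this, rescale $M$ to ${\rm diag}(1,\sigma)$, so that $P(a_I)=\sigma^2$. Take $x\propto(\tau,1)$ and $y\propto(\tau^*,\sigma)$ with $|\tau|\le\sigma^{1/2}$. The first term of Eq.~(\ref{loss}) is at most $\sigma^3$, and the second and fourth vanish. The third vanishes if $x'\propto(\tau,\sigma^2)$, which a suitable $\tau$ achieves whenever $|\xi_1|\ge\sigma^{3/2}|\xi_0|$. Otherwise we take $\tau=\sigma^{1/2}$. Both $x'$ and $(\tau,\sigma^2)$ then lie within an angle $\sigma^{3/2}$ of $(1,0)$, and the third term is at most $4\sigma^3$. This proves Eq.~(\ref{cheap}).

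For ladder 0 we choose $x'_0=(1,0)$, so that $P(x_0'a_2a_R)=0$. For the other ladders, note that the events $x'y'$ and $a_{R\setminus l}$ leave qubit $l$ with amplitudes proportional to $(1,w)$ for the outcomes $a_l,\bar a_l$, where
\begin{equation}
w=\frac{x'^TN_ly'}{x'^TMy'}=y'^\dagger M^{-1}N_l\,y'.
\end{equation}
Thus $w$ can be any point of the numerical range $W(M^{-1}N_l)$, where $W(X)=\{y^\dagger Xy:\|y\|=1\}$. Mirrored ladders give $W(N_lM^{-1})$. We call observer $l$ {\it resolved} if one of these two sets contains points $w_\pm$ with $w_+^*w_-=-1$. The states $(1,w_\pm)$ are then orthogonal, and if $b_l$ distinguishes them, the two probabilities involving $b_l$ in Eq.~(\ref{test}) vanish. Consequently, when every $l\in R$ is resolved, the right-hand side of Eq.~(\ref{test}) is at most
\begin{equation}\label{ratio}
5(2n-3)\,\sigma\,P(a_I).
\end{equation}

As an example take the $n$-qubit $W$ state, with $a_l\propto(1,z)$ and $\bar a_l\propto(-z,1)$ for some $z>0$. Then
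$$M\propto\begin{pmatrix}(n-2)z&1\\1&0\end{pmatrix},\quad
M^{-1}N_l=\begin{pmatrix}-z&0\\1+z^2&-z\end{pmatrix}.$$
The numerical range is the disk with center $-z$ and radius $(1+z^2)/2$, and $\sigma\le[(n-2)z]^{-2}$. For $z=4$ the disk contains $\pm1$, and Eq.~(\ref{ratio}) is smaller than $P(a_I)$ for every $n\ge3$.

{\it Theorem } (i) For every GME pure state of $n\ge3$ qubits there are a labeling of the observers and projective measurements that violate Eq.~(\ref{test}). The ratio of its right-hand side to its left-hand side can be made arbitrarily small. (ii) Every GME pure state in $\mathbb C^{d_1}\otimes\cdots\otimes\mathbb C^{d_n}$, $n\ge2$, yields genuinely multipartite nonlocal correlations on a single copy, with at most $25d_1\cdots d_n$ rank-one projective measurements per observer.

{\it Outline of proof. } The full proof is in the Appendix. By Eq.~(\ref{ratio}), part (i) requires a single choice of $a_R$ for which $\sigma$ is small and all observers are resolved. We find it close to the hypersurface $\det M=0$. There $\sigma$ tends to zero, and the numerical ranges of some observers grow to cover any given disk. The other observers are placed near the zeros of certain multilinear forms, one irreducible factor at a time.

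For part (ii), suppose that the reduced state of some observer has rank at least three. We give that observer 48 bases that form a Kochen--Specker configuration \cite{ks} adapted to the reduced state. Vanishing probabilities alone then forbid a certain outcome $h$ in every term of Eq.~(\ref{bl}) that isolates this observer. The construction works for an open set of outcomes $h$, so we can choose one that leaves the other observers in a GME state. We repeat this until only qubits, or only two observers, remain. \hfill$\square$

We add three comments. First, up to relabeling there are only $\lfloor n/2\rfloor$ inequalities in Eq.~(\ref{test}), distinguished by the number of mirrored pairs of ladders. Together they detect all GME pure states of $n$ qubits. In general dimensions, part (ii) implies that the facets of one polytope of hybrid models detect all GME pure states.

Second, for $n\ge3$ qubits the relative error of the Hardy-type argument tends to zero with no increase in the number of settings. The probability $P(a_I)$ decreases along with it, and we claim no tolerance to noise that is uniform in the state. None is possible, since the state may be arbitrarily close to a factorized one.

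Third, the bounds are not optimal, as two settings suffice for three qubits \cite{chenq,yuoh}. The factor $d_1\cdots d_n$ in part (ii) comes from listing all branches of an adaptive measurement. The non-signaling assumption cannot be dropped when $n\ge4$ \cite{lsz}.

In summary, for pure states of any finite system, genuine multipartite entanglement and genuine multipartite nonlocality are equivalent within a Bell scenario that can be fixed before the state is known. Whether two settings per observer always suffice, as the conjectures of \cite{chenq,curchod} would imply, remains open.

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section{Appendix}

{\it Conditional states and multilinear forms ---} A pure state is GME exactly when its multilinear form is irreducible. Let $\psi$ be GME with $n\ge3$, and let $\psi_h$ be the unnormalized state left by an outcome $h$ of one observer. Then $\psi_h$ is GME for all $h$ outside a proper algebraic subset. Otherwise all the $\psi_h$ would factorize across one and the same cut. But a linear space of matrices of rank at most one has a common left or right factor, and this would be a factor of $\psi$. By iteration, the same holds for outcomes of several observers.

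We now restrict to qubits until part (i) is proved. For $u=(u_0,u_1)$ write $u^\circ=(-u_1,u_0)$, and fix the phase of $\bar a$ by $\bar a=(a^*)^\circ$. A {\it form} on a set of qubits is a function linear in each of their vectors $a_l$. Its irreducible factors involve disjoint sets of qubits. Let $f^{(l)}$ denote $f$ with $a_l$ replaced by $\bar a_l$, and put
\begin{equation}
f\wedge_lg=fg^{(l)}-f^{(l)}g,\quad [f]_l=|f|\big(|f|+|f^{(l)}|\big).
\end{equation}
The wedge $f\wedge_lg$ is independent of the unit vector $a_l$ and is a polynomial in the other vectors. For nonzero $f$ and $g$ it vanishes identically exactly when $f/g$ is independent of $a_l$, that is, when they share the irreducible factor involving $l$.

For a pair $j,k$ playing the roles of $1,2$, let $\Delta_{jk}=\det M$. This polynomial has degree two in each of the other vectors. It is nonzero for a GME state, since it is the wedge $\wedge_k$ of the two forms obtained by setting $a_j=(1,0)$ and $a_j=(0,1)$.

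{\it Two criteria for being resolved ---} By the elliptical range theorem \cite{hj}, a triangular $2\times2$ matrix with diagonal entries $\alpha,\beta$ and off-diagonal entry $\gamma$ has the numerical range
$$|w-\alpha|+|w-\beta|\le\sqrt{|\alpha-\beta|^2+|\gamma|^2}.$$
The square of the left side is at most $|\alpha-\beta|^2+4|w-\alpha||w-\beta|$. Therefore $w$ is an interior point if
\begin{equation}\label{ell}
|\gamma|^2>4|w-\alpha||w-\beta|.
\end{equation}
Numerical ranges are convex and depend continuously on the matrix. A compact subset of the interior thus stays in the range under small perturbations.

(a) Suppose that $M=uv^T\neq0$ at some point $a_R$, and that one of
\begin{equation}\label{AB}
A_l=u^\dagger N_lv^\circ,\qquad B_l=u^{\circ T}N_lv^*
\end{equation}
is nonzero there. Then $l$ is resolved at all sufficiently close points with $\det M\ne0$. Indeed, let $B_l\neq0$. The matrix $(\det M)M^{-1}N_l$ tends to $v^\circ u^{\circ T}N_l$. In the orthogonal basis $v^*,v^\circ$ this limit is triangular, with a zero on the diagonal and an off-diagonal entry proportional to $B_l$. By Eq.~(\ref{ell}), $W(M^{-1}N_l)$ contains a disk about 0 with radius of order $1/|\det M|$, and hence contains $\pm1$. The case $A_l\ne0$ follows by transposition.

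(b) If $M=\big(\begin{smallmatrix}m&0\\c&q\end{smallmatrix}\big)$ with forms $m,q,c$, then $M^{-1}N_l$ is triangular. Its diagonal entries are $m^{(l)}/m$ and $q^{(l)}/q$, and its off-diagonal entry is $(m\wedge_lc)/mq$. By Eq.~(\ref{ell}), the points $\pm1$ are interior to its numerical range wherever $mq\neq0$ and
\begin{equation}\label{tri}
|m\wedge_lc|^2>4[m]_l[q]_l.
\end{equation}
Note that $M^{-1}N_l$ does not change when the rows of $M$ are exchanged or multiplied by constants.

{\it Satisfying all the conditions at once ---} The following lemma produces a point at which Eq.~(\ref{tri}) holds for all $l$.

{\it Lemma 1.} Let $F\subset\mathbb C$ be an algebraically closed field and let $\kappa\in\mathbb C\setminus F$. Let $m\ne0$, $q\ne0$, and $c$ be forms on a set $Q$ of qubits, with coefficients in $F$. Assume that for each $l\in Q$ the wedges $m\wedge_lq$ and $m\wedge_lc$ do not both vanish identically. Then for every $K>0$ there is a nonempty open set of points at which $mq\neq0$ and
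\begin{equation}\label{goal}
|m\wedge_l(c+\kappa q)|^2>K[m]_l[q]_l\quad\mbox{for all }l\in Q.
\end{equation}

{\it Proof.} The conditions are open, so one point is enough. We use induction on $|Q|$, the empty case being trivial. The inequality is unchanged if $m$, or the pair $(q,c)$, is multiplied by a nonzero number independent of $a_l$.

If $m$ and $q$ have a common irreducible factor, call it $f$. Otherwise let $f$ be an irreducible factor of $m$ or of $q$ that involves as many qubits as possible. Let $Q_f$ be its set of qubits, fix $i\in Q_f$, and let $Z$ be the hypersurface $f=0$. Write $m_1$ and $q_1$ for $m$ and $q$ with the factor $f$ removed where it is present.

When $m$ and $q$ are coprime, we claim that
\begin{equation}\label{cop}
m_1\wedge_lq_1\not\equiv0\mbox{ on }Z\quad\mbox{for all }l\notin Q_f.
\end{equation}
Say $f$ divides $q$, the other case being symmetric, and let $g$ be the factor of $q_1$ that involves $l$. If Eq.~(\ref{cop}) failed, $m$ would vanish on the irreducible variety $f=g=0$, and so would one of its irreducible factors $m_*$. If $m_*$ missed a qubit of $f$, we could solve $f=0$ for that qubit and conclude that $m_*$ vanishes wherever $g$ does, against coprimality. For the same reason $m_*$ misses no qubit of $g$. It then involves more qubits than $f$, a contradiction.

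Consider first $l\in Q_f$. The right side of Eq.~(\ref{goal}) vanishes on $Z$. If $f$ divides only one of $m,q$, then $m\wedge_lq\not\equiv0$ on $Z$. If it divides both, then it does not divide $c$, and $m\wedge_lc\not\equiv0$ on $Z$. Since $\kappa\notin F$, in either case $m\wedge_l(c+\kappa q)\not\equiv0$ on $Z$. So the inequality for $l$ holds near every point of $Z$ outside a proper subvariety.

For the other qubits we distinguish two cases. In both we fix some vectors at a point with homogeneous coordinates in $F$. Such points are Zariski dense, so we can ensure that each of the finitely many nonzero polynomials in use stays nonzero in the vectors not yet fixed. The open set supplied by induction then contains a point at which none of them vanishes.

Suppose that $f$ does not divide $q$, so that $m$ and $q$ are coprime and $m=fm_1$. Fix the vectors of $Q_f$ on $f=0$. By Eq.~(\ref{cop}), the induction hypothesis applies to $(m_1,q,c)$ on $Q\setminus Q_f$. Moving $a_i$ slightly off $Z$ then gives Eq.~(\ref{goal}) for all $l$.

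Suppose that $f$ divides $q$. For $l\notin Q_f$ we may replace $m$ by $m_1$ in Eq.~(\ref{goal}), and the right side still vanishes on $Z$. Let $Q'$ consist of those $l\notin Q_f$ for which $m_1\wedge_lc\equiv0$ on $Z$. For all other $l$ the inequality again holds near every point of $Z$ outside a proper subvariety. Fix the vectors outside $Q'$ on $f=0$. As forms on $Q'$ we then have $c=\tau m_1$ for a constant $\tau\in F$. Now add to $a_i$ a small multiple $\epsilon$ of an independent vector over $F$. By linearity,
$$c-\tau m_1=\epsilon c_2,\quad q=\epsilon q_2,\quad m_1=m_2+O(\epsilon),$$
with forms $m_2\neq0$, $q_2\neq0$, and $c_2$ on $Q'$. After division by $|\epsilon|^2$, the inequality for $l\in Q'$ tends to the inequality for $(m_2,q_2,c_2)$.

This triple satisfies the hypothesis of the lemma. If $m$ and $q$ are coprime, that follows from Eq.~(\ref{cop}). If $f$ divides both, then $m\wedge_lq$ and $m\wedge_lc$ are nonzero constant multiples of $\epsilon^2m_2\wedge_lq_2$ and $\epsilon^2m_2\wedge_lc_2$. They do not both vanish identically, because the lines in the direction $a_i$ through points of $Z$ fill the whole space, and we may choose the line to be general. Induction, followed by the choice of a small $\epsilon\ne0$, completes the proof. \hfill$\square$

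{\it Proof of part (i) ---} We must find a pair of observers and points $a_R$ with arbitrarily small $\sigma>0$ at which all the others are resolved. Let $F_0$ be the algebraic closure of the field generated by the amplitudes of $\psi$. It is countable. A point of an irreducible variety over $F_0$ is called generic if it lies on no proper subvariety over $F_0$.

Take a pair, labeled $1,2$, and an irreducible factor $p$ of $\Delta_{12}$. As $p$ does not divide $\psi$, at a generic point of the hypersurface $p=0$ we have $M=uv^T\ne0$. The directions of $u$ and $v$ are rational functions on this hypersurface. Let $Q$ be the set of $l\in R$ on which neither $p$ nor these two directions depend, and let $J=R\setminus Q$. If $l\in J$ does not occur in $p$, then $M$ keeps rank one as $a_l$ varies, so that $N_l=u'v^T+uv'^T$ with $u',v'$ the derivatives of $u,v$. One of the two directions moves, and hence $A_l$ or $B_l$ is generically nonzero.

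Regard $p=0$ as a hypersurface $Z_0$ in the vectors $a_J$. Choose a generic point $a^0\in Z_0$ and a qubit $i$ that occurs in $p$. Deleting the $i$th vector from $a^0$ leaves a generic point for the qubits $J\setminus i$. Add to $a_i^0$ a multiple $\epsilon$ of an independent vector over $F_0$. In the orthonormal bases along $u^*,u^\circ$ and $v^*,v^\circ$ we obtain, up to normalization,
\begin{equation}\label{exp}
M=\begin{pmatrix}m+\epsilon m'&\epsilon r\\ \epsilon c&\epsilon q\end{pmatrix},
\end{equation}
where $m\neq0$, $m'$, $r$, $c$, and $q$ are forms on $Q$. In the first two cases below we choose $a_Q$ first and then let $\epsilon\to0$, so that $\sigma\to0$.

{\it Case 1: some $\Delta_{jk}$ has a repeated factor.} Take that pair and that factor $p$. Then $q=0$, and $\det M=-\epsilon^2rc$ shows that $r,c\neq0$. Thus $A_i$ and $B_i$ are nonzero forms on $Q$, and the same holds for every qubit that occurs in $p$. By criterion (a), all of $J$ is resolved for small $\epsilon$, provided $a_Q$ avoids a proper subvariety.

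Exchanging and rescaling the rows of $M$ gives $\big(\begin{smallmatrix}c&0\\m/\epsilon+m'&r\end{smallmatrix}\big)$. By criterion (b), an observer $l\in Q$ is resolved if
\begin{equation}\label{c1}
|c\wedge_l(m/\epsilon+m')|^2>4[c]_l[r]_l.
\end{equation}
This holds for small $\epsilon$ wherever $c\wedge_lm\neq0$. By transposition, $l$ is also resolved wherever $r\wedge_lm\ne0$. Let $Q'$ be the set of $l\in Q$ for which both wedges vanish identically. For $l\in Q'$ we have $m\wedge_lm'\not\equiv0$. Otherwise a factor of $m$ would divide all entries of Eq.~(\ref{exp}) for every $\epsilon$, although the state conditioned on the generic outcomes of $J\setminus i$ is GME.

Fix the vectors of $Q\setminus Q'$ at general values. Then $r$ and $c$ are nonzero multiples of $m$ on $Q'$, and Eq.~(\ref{c1}) reads $|m\wedge_lm'|^2>K[m]_l^2$ for some constant $K$. Lemma 1 for the triple $(m,m,m')$, in which $\kappa$ drops out, gives an open set where this holds for all $l\in Q'$. We choose a point of this set that avoids the exceptional subvarieties above. Every observer is then resolved for small $\epsilon\neq0$.

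{\it Case 2: no $\Delta_{jk}$ has a repeated factor, and for some pair and some factor $p$ one of the directions $u,v$ is not constant.} Label the pair so that $v=(1,\eta)$, with $\eta$ a nonconstant rational function on $Z_0$. Let $F$ be the algebraic closure of the field generated by $F_0$ and the affine coordinates of $a^0$.

We can choose the generic point $a^0$ so that $\eta(a^0)^*\notin F$. Indeed, let $\Phi(a,w)$ be a polynomial over $F_0$ that does not vanish identically on $Z_0\times\mathbb C$. Suppose that $\Phi(a,\eta(a)^*)$ vanished on an open set of smooth points. The variables and their conjugates are independent in a power series, so $\Phi(a,\eta(a')^*)$ would vanish for all nearby $a$ and $a'$. This is impossible because $\eta$ is an open map. There are countably many $\Phi$, and Baire's theorem gives a point at which none of the functions $\Phi(a,\eta(a)^*)$ vanishes. This point has the required properties.

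At $a^0$ we have
\begin{equation}
v^*\propto(1,0)+\kappa v^\circ,\qquad\kappa=\frac{\eta^*}{1+\eta\eta^*}\notin F.
\end{equation}
Up to nonzero constants, therefore, $m$ and $q$ have coefficients in $F$, and $c=c_0+\kappa q$ with $c_0$ over $F$. Since $p$ is a simple factor, $q\ne0$. It follows that $c\neq0$, that is, $B_i$ is a nonzero form on $Q$. The same holds for every qubit that occurs in $p$, so criterion (a) again covers all of $J$.

For $l\in Q$, let $(y_0,y_1)$ be the components of $a_2$. Then Eq.~(\ref{exp}) gives
\begin{equation}
\Delta_{1l}\propto\epsilon\,y_0\,(y_0\,m\wedge_lc+y_1\,m\wedge_lq)+O(\epsilon^2).
\end{equation}
If both wedges vanished identically, $\Delta_{1l}$ would have a double zero along a line crossing $Z_0$ transversally at a generic point. Then $p^2$ would divide $\Delta_{1l}$, which is excluded. Hence Lemma 1 applies to $(m,q,c_0)$. With $K$ large enough to absorb the constants, it gives an open set of points $a_Q$ at which Eq.~(\ref{tri}) holds for all $l\in Q$. We choose one that avoids the exceptional subvarieties for $J$. After its second row is divided by $\epsilon$, the matrix in Eq.~(\ref{exp}) tends to the matrix of criterion (b). Every observer is therefore resolved for small $\epsilon\ne0$.

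{\it Case 3: no $\Delta_{jk}$ has a repeated factor, and $u,v$ have constant directions for every pair and every factor.} We show that $\psi$ is a sum of two product vectors. Call an outcome of one qubit {\it breaking} if the state it leaves is not GME. That state is never zero. Breaking outcomes exist, since the outcome $u^\circ$ of qubit 1 leaves a form divisible by $p$, and $p$ does not involve qubit 2.

Let $s$ be a breaking outcome of qubit $i$, and take $j,k$ in different irreducible factors of $\psi_s$. Then $a_i\propto s$ is a component of $\Delta_{jk}=0$. On this component $u$ is the conditional state of $j$ within its own factor, and it has constant direction only if $j$ is alone in that factor. So every breaking outcome leaves a full product state. In suitable bases,
$$|\psi\rangle=|\gamma\rangle_i|0\cdots0\rangle+|\gamma'\rangle_i|Y\rangle,$$
where $s$ annihilates $|\gamma'\rangle$. The outcome $\langle1|_j$ is breaking for every $j\ne i$, so each $\langle1|_jY\rangle$ is a product vector. Moreover $\langle1|_j\langle1|_kY\rangle\neq0$, because the zero of $\Delta_{jk}$ at $a_i\propto s$ is simple. Hence $\langle1\cdots1|Y\rangle\ne0$, and we scale this amplitude to 1. Let $\alpha_l$ be the amplitude of $Y$ on the string whose only 0 is at $l$. Every $\langle1|_j$ annihilates $|Y\rangle-\bigotimes_l(\alpha_l|0\rangle+|1\rangle)$, which is thus a multiple of $|0\cdots0\rangle$.

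It follows that $\psi=\bigotimes_l\varphi_l+\bigotimes_l\chi_l$, and $\varphi_l,\chi_l$ are independent because $\psi$ is GME. In a suitable basis of qubit $l$, these two vectors are proportional to real unit vectors at an angle $\theta_l\in(0,\pi/2]$. Choose $\bar a_l$ real and strictly between them, at an angle $\delta$ from $\varphi_l$. Then $M$ is invertible. Up to a common sign, the eigenvalues of $M^{-1}N_l$ are $\cot\delta$ and $-\cot(\theta_l-\delta)$. The numerical range contains the segment between them, which includes both $\cot\delta$ and $-\tan\delta$. All observers are resolved, and $\sigma\to0$ as $\delta\to0$.

The three cases are exhaustive, and Eq.~(\ref{ratio}) gives part (i). \hfill$\square$

{\it A Kochen--Specker configuration for an arbitrary reduced state ---} Let $\rho$ be a positive definite operator on $\mathbb C^d$ with $d\ge3$. Two rays $u,v$ {\it conflict} if $\langle u|\rho|v\rangle=0$. For $\rho$ proportional to the identity, the next argument is the familiar descent along great circles \cite{piron}. The use of such configurations to prove nonlocality goes back to \cite{hr}; see \cite{renner} for related recent work on partially entangled states.

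{\it Lemma 2.} Let $h$ be sufficiently close to an eigenvector of $\rho$ with the least eigenvalue. There are at most 48 orthonormal bases, one of which contains $h$, and a list of at most $92+d$ conflicting pairs of their rays, with the following property. Any set of rays that contains $h$ and meets every basis contains a listed pair.

{\it Proof.} Let $g$ be the unit vector along $\rho h$, so that all of $g^\perp$ conflicts with $h$. Scale $\rho$ so that $\langle g|\rho|g\rangle=1$. Take any plane in $g^\perp$ and an orthonormal basis $e,e'$ of it that diagonalizes the compression of $\rho$. After a choice of phases, the compression of $\rho$ to the span of $g,e,e'$ is a real matrix
$$\begin{pmatrix}1&\beta^T\\ \beta&\Lambda\end{pmatrix},\qquad \Lambda={\rm diag}(\Lambda_1,\Lambda_2).$$
As $h$ tends to the eigenvector, $\beta\to0$, while the $\Lambda_r$ stay bounded and are at least $1-o(1)$. We complete every basis of this three-dimensional space by the same $d-3$ vectors, which lie in $g^\perp$. Put $e_\theta=e\cos\theta+e'\sin\theta$, and let a point $z$ in the real span of $e,e'$ stand for the ray of $g+z$. Two points $z,w$ conflict when
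\begin{equation}\label{conf}
1+\beta\cdot(z+w)+z\cdot\Lambda w=0.
\end{equation}
We list each conflict as it is used. Suppose that a set $\mathcal N$ contains $h$, meets all the bases below, and contains no listed pair.

A {\it step} from $z$ in the direction $\theta$ leads to the point
\begin{equation}
z'=r'e_\theta,\qquad r'=\frac{e_\theta\cdot(\beta+\Lambda z)}{1+\beta\cdot z}.
\end{equation}
It uses the basis along $g+r'e_\theta$, $-r'g+e_\theta$, and $e_{\theta+\pi/2}$. The second vector conflicts with $z$ and the third with $h$. Thus $z\in\mathcal N$ implies $z'\in\mathcal N$.

The basis along $g\pm e$ and $e'$ shows that $\mathcal N$ contains the point $e_{\theta_0}$ for $\theta_0=0$ or $\theta_0=\pi$. We carry out the following construction for both values. Starting from $e_{\theta_0}$, make eight steps that turn by $\pi/12$ each, once in each sense. This gives points $re_\theta\in\mathcal N$ in the three directions $\theta=\theta_0,\theta_0\pm2\pi/3$. From each of them make one step in a direction $\phi$ and one step back in the direction $\theta$. Call the result $z_\theta(\phi)$.

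Consider first $\beta=0$ and $\Lambda_r\ge1$. Consecutive directions $\vartheta,\vartheta'$ of the turning steps lie in a common closed quadrant, so $e_{\vartheta'}\cdot\Lambda e_\vartheta\ge\cos(\pi/12)$. Hence $r\ge\cos^8(\pi/12)>3/4$. For the points $z_\theta(\phi)$ and $w_\theta=-\sqrt2e_\theta$, the left side of Eq.~(\ref{conf}) equals
$$1-\sqrt2\,r\,(e_\phi\cdot\Lambda e_\theta)^2(e_\theta\cdot\Lambda e_\theta).$$
This is less than $1-3\sqrt2/4<0$ at $\phi=\theta$, and it equals 1 when $e_\phi\perp\Lambda e_\theta$. By continuity the change of sign persists for $h$ close enough to the eigenvector, and all denominators stay positive. So we can choose $\phi$ such that $z_\theta(\phi)$ conflicts with $w_\theta$. The three vectors $g+w_\theta$ are mutually orthogonal, and $\mathcal N$ cannot meet the basis they define. This is a contradiction.

We have used 44 steps, two final bases, the initial basis, and one basis containing $h$, which makes 48. There are $44+6$ conflicts from the steps and the final bases, and $45+(d-3)$ conflicts with $h$. \hfill$\square$

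{\it Proof of part (ii) ---} Put $D=d_1\cdots d_n$ and use induction on $n$. We may restrict each local space to the support of its reduced state. Completing the bases afterwards only adds outcomes that never occur. For $n=2$, two settings suffice by Gisin's theorem \cite{gisin}, and refining them to rank one preserves nonlocality. If $n\ge3$ and all $d_k=2$, part (i) applies, and $4n-5\le D$.

Otherwise some observer $i$ has a reduced state $\rho$ of rank $d_i\ge3$. Choose $h$ as in Lemma 2 such that $\psi_h$ is GME. This is possible because the outcomes for which $\psi_h$ is not GME are nowhere dense. Give observer $i$ the bases of Lemma 2. Give the others the measurements that the induction hypothesis provides for $\psi_h$, together with the following ones.

For each listed pair $u,v$, the states $\psi_u$ and $\psi_v$ are orthogonal. By the result of Walgate {\it et al.} \cite{walgate}, the other observers can distinguish them by measuring one after another, each in a basis determined by the earlier outcomes. Explicitly, the partial trace of $|\psi_u\rangle\langle\psi_v|$ onto the next observer is traceless, so it has zero diagonal in some orthonormal basis. Every outcome in that basis leaves the two states orthogonal. In the end, each complete string of outcomes has zero amplitude in $\psi_u$ or in $\psi_v$. We include all bases of these protocols as ordinary settings, so the experiment involves no communication.

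One protocol contributes at most $D/(2d_i)$ settings per observer, and there are at most $92+d_i\le32d_i$ protocols. Each observer other than $i$ thus has at most $16D+25D/3\le25D$ settings, while observer $i$ has at most $48\le25D$.

Suppose that the resulting correlations have a model Eq.~(\ref{bl}), with all $\varrho_\lambda>0$. An event of probability zero then has probability zero in every term. Consider a term whose cut isolates $i$, and let $\mathcal N$ be the set of rays that $i$ outputs with positive probability in some setting. This set meets every basis. The response of the other group is non-signaling, so we can follow any of the protocols, choosing at each stage an outcome of positive conditional probability. We arrive at a string that has positive probability in this term. In the quantum experiment this string never occurs with $u$, or never occurs with $v$. Hence $\mathcal N$ contains no listed pair, and Lemma 2 gives $h\notin\mathcal N$.

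Only terms whose cut splits $I\setminus i$ therefore contribute to the outcome $h$. Conditioned on $h$, each of them is a product of non-signaling responses across a cut of $I\setminus i$. This gives a model Eq.~(\ref{bl}) for the measurements on $\psi_h$, contrary to the induction hypothesis. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{bell} J.S. Bell, Physics {\bf 1}, 195 (1964).
\bibitem{werner} R.F. Werner, Phys. Rev. A {\bf 40}, 4277 (1989).
\bibitem{gisin} N. Gisin, Phys. Lett. A {\bf 154}, 201 (1991); N. Gisin and A. Peres, Phys. Lett. A {\bf 162}, 15 (1992).
\bibitem{pr} S. Popescu and D. Rohrlich, Phys. Lett. A {\bf 166}, 293 (1992).
\bibitem{yu} S. Yu, Q. Chen, C. Zhang, C.H. Lai, and C.H. Oh, Phys. Rev. Lett. {\bf 109}, 120402 (2012).
\bibitem{svet} G. Svetlichny, Phys. Rev. D {\bf 35}, 3066 (1987).
\bibitem{def} J.-D. Bancal, J. Barrett, N. Gisin, and S. Pironio, Phys. Rev. A {\bf 88}, 014102 (2013); R. Gallego, L.E. W\"urflinger, A. Ac\'in, and M. Navascu\'es, Phys. Rev. Lett. {\bf 109}, 070401 (2012).
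\bibitem{hardy} L. Hardy, Phys. Rev. Lett. {\bf 71}, 1665 (1993).
\bibitem{chenq} Q. Chen, S. Yu, C. Zhang, C.H. Lai, and C.H. Oh, Phys. Rev. Lett. {\bf 112}, 140404 (2014).
\bibitem{yuoh} S. Yu and C.H. Oh, arXiv:1306.5330.
\bibitem{curchod} F.J. Curchod, M.L. Almeida, and A. Ac\'in, New J. Phys. {\bf 21}, 023016 (2019).
\bibitem{cpv} P. Contreras-Tejada, C. Palazuelos, and J.I. de Vicente, Phys. Rev. Lett. {\bf 126}, 040501 (2021).
\bibitem{lsz} X. Li, O. Scholin, and Y. Zhang, arXiv:2612.27125. Their proof also removes observers one at a time by conditioning. They mention another report of the single-copy theorem, posted on Zenodo, which we have not seen.
\bibitem{ladder} D. Boschi, S. Branca, F. De Martini, and L. Hardy, Phys. Rev. Lett. {\bf 79}, 2755 (1997). Ladders are used to bound the local content of pure states in S. Portmann, C. Branciard, and N. Gisin, Phys. Rev. A {\bf 86}, 012104 (2012).
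\bibitem{ks} S. Kochen and E.P. Specker, J. Math. Mech. {\bf 17}, 59 (1967); J.S. Bell, Rev. Mod. Phys. {\bf 38}, 447 (1966).
\bibitem{hj} R.A. Horn and C.R. Johnson, {\it Topics in Matrix Analysis} (Cambridge University Press, 1991), Chap. 1.
\bibitem{piron} C. Piron, {\it Foundations of Quantum Physics} (Benjamin, 1976).
\bibitem{hr} P. Heywood and M.L.G. Redhead, Found. Phys. {\bf 13}, 481 (1983).
\bibitem{renner} M.J. Renner, E.P. Lobo, A. Konderak, R. Augusiak, and A. Ac\'in, arXiv:2604.26605.
\bibitem{walgate} J. Walgate, A.J. Short, L. Hardy, and V. Vedral, Phys. Rev. Lett. {\bf 85}, 4972 (2000).
\end{thebibliography}

\end{document}
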